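\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Erdo\u{g}an--Hart--Iosevich projection theorem,
with an application to sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erdo\u{g}an, Hart and Iosevich on the
size of $\{x\cdot y: x\in E\}$, where $E\subset\R^d$ and $y$ is a typical point
of a second fractal set. To show that this projection is large, it is enough to
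control the Fourier transform of a measure on $E$ along any one line that is
parallel to $y$ and passes near the origin. Fubini's theorem supplies such a
line. This removes the cut-off function, the convolution inequality and the
dyadic summation of tails from the usual argument.
\end{abstract}

\section{Introduction}

The sum-product principle says that a set of numbers of intermediate size
cannot be nearly closed under both addition and multiplication. One Euclidean
form of it, due to Edgar and Miller (\cite{EM03}) and to Bourgain (\cite{B03}),
is that no Borel subring of $\R$ has Hausdorff dimension strictly between $0$
and $1$. Questions of this kind lead to projections. For $E\subset\R^d$ and
$y\in\R^d$, write
$$\pi_y(E)=\{x\cdot y: x\in E\}.$$
If $E=A\times\dots\times A$, then $\pi_y(E)=y_1A+\dots+y_dA$, and one would like
to take $y$ from $E$ as well. Thus one needs projection theorems in which $y$
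ranges over a fractal set.

The classical result in this direction is due to Falconer (\cite{Fal82}), who
built on the energy method of Kaufman (\cite{K68}). We quote it as it is
reported in \cite{Fal26}; see also \cite{PS00} and \cite{Mat15}. It is not used
in our proofs.

\begin{theorem}\label{falconer}
Let $E\subset\R^d$ be a Borel set of Hausdorff dimension $s\ge1$, and let
$0<\alpha\le1$. Then
\begin{align*}
\dimH\{y\in S^{d-1}:\dimH(\pi_y(E))<\alpha\}&\le\max\{0,d-1+\alpha-s\},\\
\dimH\{y\in S^{d-1}:\mathcal L^1(\pi_y(E))=0\}&\le d-s.
\end{align*}
\end{theorem}

Our subject is a related theorem of Erdo\u{g}an, Hart and Iosevich
(\cite{EHI11}). We write $X\lesssim Y$ if $X\le CY$ for a constant $C$. We write
$X\lessapprox Y$ if $X\le C_\epsilon N^\epsilon Y$ for each $\epsilon>0$, where
the large parameter $N$ is $|\xi|$, $\delta^{-1}$ or $r^{-1}$, according to the
context. A Frostman measure on a set of Hausdorff dimension $s$ is a non-zero
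finite Borel measure $\mu$ carried by that set, with
$\mu(B(x,r))\lessapprox r^s$ for $0<r\le 1$. A tube $T_\delta$ is the closed
$\delta$-neighborhood of a segment with one endpoint at the origin. The length
of the segment is regarded as fixed: constants may depend on it, but not on the
direction.

\begin{theorem}[Erdo\u{g}an, Hart and Iosevich]\label{main}
Let $d\ge2$, and let $\mu_E,\mu_F$ be Frostman measures on sets
$E,F\subset\R^d$ of Hausdorff dimensions $s_E,s_F$. Let $\gamma_F,l_F\ge0$ be
such that
\begin{equation}\label{decay}
|\widehat\mu_F(\xi)|\lessapprox|\xi|^{-\gamma_F}
\end{equation}
for all large $|\xi|$, and
\begin{equation}\label{tube}
\mu_F(T_\delta)\lessapprox\delta^{s_F-l_F}
\end{equation}
for all tubes $T_\delta$ with $\delta$ small. If $0<\alpha\le1$ and
\begin{equation}\label{condition}
\max\left\{\frac{\min\{\gamma_F,s_E\}}{\alpha},\
\frac{s_E+s_F-l_F+1-\alpha}{d}\right\}>1,
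\end{equation}
then $\dimH(\pi_y(E))\ge\alpha$ for $\mu_F$-almost every $y\ne0$. If
\eqref{condition} holds with $\alpha=1$, then $\mathcal L^1(\pi_y(E))>0$ for
$\mu_F$-almost every $y\ne0$.
\end{theorem}

\begin{remark}
We have made two necessary corrections to the statement in \cite{EHI11}.

First, the last assertion is printed there with $\alpha=0$. This is a misprint
for $\alpha=1$, which is the case proved and applied in that paper. For a
counterexample with $\alpha=0$, let $C$ be the middle-thirds Cantor set, let
$E=C\times\{0\}$, and let $\mu_F$ be arc length on $F=S^1$, so that $s_F=1$,
$l_F=0$ and $\gamma_F=\frac12$. The second entry in \eqref{condition} is
$(s_E+2)/2>1$, but every $\pi_y(E)=y_1C$ is a null set.

Second, we exclude $y=0$. This changes nothing if $s_F>0$, since $\mu_F$ then
has no atoms. It is needed when $F=\{0\}$, $E=[0,1]^d$ and $\alpha=\frac12$.
\end{remark}

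The principal application in \cite{EHI11} to sums and products is the
following. We include its short deduction.

\begin{corollary}\label{sumproduct}
Let $d\ge2$, and let $\mu_A$ be a Frostman measure on a set $A\subset\R$ of
Hausdorff dimension $s_A>\frac12$. Then for
$\mu_A\times\dots\times\mu_A$-almost every $(a_1,\dots,a_d)$:
\begin{itemize}
\item $\dimH(a_1A+\dots+a_dA)\ge\min\{1,(2d-1)s_A-d+1\}$;
\item $\mathcal L^1(a_1A+\dots+a_dA)>0$, provided that
$s_A>\frac12+\frac1{2(2d-1)}$.
\end{itemize}
\end{corollary}

\subsection{Comparison with earlier proofs}

The substance of Theorem \ref{main} is the part that uses \eqref{tube}. If $\mu$
is a measure on $E$, the Fourier transform of its projection is the restriction
of $\widehat\mu$ to the line $\R y$. The energy of $\mu$, however, is an
integral over $\R^d$, in which this line has measure zero.

The usual remedy is the uncertainty principle. One writes
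$\widehat\mu=\widehat\mu*\widehat\phi$ for a smooth cut-off $\phi$, applies the
Cauchy--Schwarz inequality, and sums the tails of $\widehat\phi$ over tubes of
all dyadic widths. This is the argument in \cite{EHI11}, and the same cut-off
method is used for exceptional set estimates in \cite[Chapter 5]{Mat15} and
\cite{FO24}. A discretized approach by the high-low method is explained in
\cite[Section 3]{BMY24}. Bright, Marshall and Senger (\cite{BMS24}) obtain
results on dot products by taking Theorem \ref{falconer} as an input.

We make no estimate on the line $\R y$. Fubini's theorem controls $\widehat\mu$
on the unit neighborhood of this line, and hence on some parallel line
$\eta+\R y$ with $|\eta|\le1$. That is already enough, because the values of
$\widehat\mu$ on the parallel line determine the projection of
$\cos(2\pi\eta\cdot x)\,d\mu(x)$, and this is again a positive measure on $E$
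when $\mu$ is supported near the origin.

The idea of weighting a measure before projecting it is not new. The closest
argument that we know is Falconer's, in his work on box dimensions of
projections (\cite[Section 3]{Fal21}). His weight is a Gaussian, so the
transform of the projected measure is a Gaussian average of $\widehat\mu$. This
average has to be estimated, and a Gaussian then has to be integrated over the
set of directions. A single cosine, chosen after $y$ has been fixed, makes both
steps unnecessary. This choice is the contribution of the present note. The
bound $\cos\ge\frac12$ for small phases is familiar from Knapp's example. The
treatment of \eqref{decay} is that of \cite{EHI11}, slightly shortened, and the
use of \eqref{tube} at width about $|\xi|^{-1}$ also comes from there.

\section{Proofs of main results}

We use the convention
$\widehat\sigma(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\sigma(x)$ and three textbook
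facts (\cite[Chapters 2 and 3]{Mat15}). Let $\sigma$ be a non-zero, finite,
compactly supported positive measure on $\R^n$, and let
$I_s(\sigma)=\iint|x-x'|^{-s}\,d\sigma(x)\,d\sigma(x')$.
\begin{itemize}
\item[(A)] If $\sigma(B(x,r))\lesssim r^a$ for all balls, then
$I_s(\sigma)<\infty$ for $0<s<a$. If $I_s(\sigma)<\infty$, then the support of
$\sigma$ has Hausdorff dimension at least $s$.
\item[(B)] For $0<s<n$ we have
$I_s(\sigma)=c_{n,s}\int|\widehat\sigma(\xi)|^2|\xi|^{s-n}\,d\xi$, with
$c_{n,s}>0$.
\item[(C)] If $\widehat\sigma\in L^2(\R^n)$, then $\sigma$ has a density in
$L^2(\R^n)$. In particular, its support has positive Lebesgue measure.
\end{itemize}

\subsection{Proof of the projection theorem (Theorem \ref{main})}

Let $\mu$ be the restriction of $\mu_E$ to a compact set $K\subset E$ of
positive measure. Dilating $E$ only dilates its projections, so we may assume
that $K\subset B(0,\frac16)$. Define
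$$J(\eta,y)=\int_{|t|\ge1}|\widehat\mu(\eta+ty)|^2\,|t|^{\alpha-1}\,dt.$$

\begin{lemma}\label{line}
Fix $y\ne0$, and suppose that $J(\eta,y)<\infty$ for some $\eta$ with
$|\eta|\le1$. Then $\dimH(\pi_y(E))\ge\alpha$, and $\mathcal L^1(\pi_y(E))>0$
if $\alpha=1$.
\end{lemma}

\begin{proof}
On $K$ we have $\cos(2\pi\eta\cdot x)\ge\frac12$. Hence
$$\int g\,d\sigma=\int g(x\cdot y)\cos(2\pi\eta\cdot x)\,d\mu(x)$$
defines a non-zero finite positive measure $\sigma$ on the compact set
$\pi_y(K)\subset\pi_y(E)$. Its Fourier transform is
$$\widehat\sigma(t)=\tfrac12\,\widehat\mu(\eta+ty)
+\tfrac12\,\overline{\widehat\mu(\eta-ty)}.$$
Therefore $\int_{\R}|\widehat\sigma(t)|^2|t|^{\alpha-1}\,dt<\infty$: the range
$|t|\ge1$ contributes at most $J(\eta,y)$, and the rest is finite because
$\widehat\sigma$ is bounded and $\alpha>0$. Apply (B) and (A) if $\alpha<1$, and
(C) if $\alpha=1$.
\end{proof}

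It remains to find such an $\eta$ for almost every $y\neq0$. There is one case
for each entry in \eqref{condition}.

\medskip
\noindent\emph{The first entry exceeds $1$.} Choose $s$ with
$\alpha<s<\min\{\gamma_F,s_E\}$. Then $I_s(\mu)<\infty$ by (A). Since
$\widehat\mu_F$ is bounded, \eqref{decay} gives
$|\widehat\mu_F(\xi)|\lesssim|\xi|^{-s}$ for all $\xi$, so
$$\int|\widehat\mu(ty)|^2\,d\mu_F(y)
=\iint\widehat\mu_F(t(x-x'))\,d\mu(x)\,d\mu(x')\lesssim|t|^{-s}I_s(\mu).$$
As $s>\alpha$, we get $\int J(0,y)\,d\mu_F(y)<\infty$. Thus $\eta=0$ works for
$\mu_F$-almost every $y$.

\medskip
\noindent\emph{The second entry exceeds $1$.} Choose a real number $b<s_F-l_F$
such that $s:=d-1+\alpha-b$ is less than $s_E$. It suffices to treat, for each
positive integer $L$, the restriction $\nu$ of $\mu_F$ to $\{0<|y|\le L\}$. Let
$$N_y=\{\xi\in\R^d:\dist(\xi,\R y)\le1\}.$$
Computing the area of a parallelogram in two ways gives
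$|\xi|\dist(y,\R\xi)=|y|\dist(\xi,\R y)$. So if $0<|y|\le L$ and
$0\ne\xi\in N_y$, then $y$ lies in one of the two tubes of length $L$ and radius
$L/|\xi|$ in the directions $\pm\xi$. Hence
$$\nu\{y:\xi\in N_y\}\lesssim(1+|\xi|)^{-b},$$
by \eqref{tube} for large $|\xi|$ and by the finiteness of $\nu$ otherwise. By
Fubini's theorem,
\begin{equation}\label{fubini}
\int\!\!\int_{N_y}|\widehat\mu(\xi)|^2(1+|\xi|)^{\alpha-1}\,d\xi\,d\nu(y)
\lesssim\int|\widehat\mu(\xi)|^2(1+|\xi|)^{s-d}\,d\xi.
\end{equation}
The right side is finite by (A) and (B), since $s<s_E$. (If $s<0$ it is
trivially finite, and if $s=0$ we may increase $s$ slightly.)

Thus the inner integral on the left of \eqref{fubini} is finite for
$\nu$-almost every $y$. Fix such a $y$. The cylinder $N_y$ is the union of the
lines $\eta+\R y$ with $\eta\perp y$ and $|\eta|\le1$. By Fubini's theorem
again, one of these lines satisfies
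$$\int_{\R}|\widehat\mu(\eta+ty)|^2(1+|\eta+ty|)^{\alpha-1}\,dt<\infty.$$
Since $\alpha\le1$ and $1+|\eta+ty|\le(2+L)|t|$ for $|t|\ge1$, it follows that
$J(\eta,y)<\infty$. This proves Theorem \ref{main}. \qed

\begin{remark}\label{exponents}
The numbers $s_E$ and $s_F-l_F$ entered only as the exponents in the ball
condition for $\mu_E$ and in \eqref{tube}. Their relation to the dimensions of
$E$ and $F$ was not used. Since \eqref{condition} is a strict inequality, a ball
condition with exponent sufficiently close to $s_E$ also suffices.
\end{remark}

\begin{remark}
The proof in \cite{EHI11} shows, more precisely, that the projection of $\mu$
itself has finite $\alpha$-energy if $\alpha<1$, and an $L^2$ density if
$\alpha=1$. So does ours, because that projection is at most $2\sigma$, where
$\sigma$ is the measure in Lemma \ref{line}.
\end{remark}

\subsection{Proof of the sum-product estimates (Corollary \ref{sumproduct})}

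We follow \cite{EHI11}. Let $E=F=A^d$ and
$\mu_E=\mu_F=\mu_A\times\dots\times\mu_A$. A ball of radius $r$ has measure
$\lessapprox r^{ds_A}$, and in particular the origin has measure zero.

Consider a tube $T_\delta$ with direction $e$. After permuting the coordinates,
we may assume that $|e_1|\ge|e_j|$ for all $j$. Every $x\in T_\delta$ then
satisfies $|x_j-x_1e_j/e_1|\le2\delta$ for $2\le j\le d$. Integrating in
$x_2,\dots,x_d$ with $x_1$ fixed gives
$$\mu_F(T_\delta)\lessapprox\delta^{(d-1)s_A}.$$

By Remark \ref{exponents}, Theorem \ref{main} applies with $\gamma_F=0$, with
$ds_A$ in place of $s_E$, and with $(d-1)s_A$ in place of $s_F-l_F$. Condition
\eqref{condition} becomes
$$\alpha<(2d-1)s_A-d+1.$$
The first assertion follows by letting $\alpha$ increase to
$\min\{1,(2d-1)s_A-d+1\}$ along a sequence. Under the hypothesis of the second
assertion the right side exceeds $1$, so we may take $\alpha=1$. \qed

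\end{document}
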